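\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Double exponential growth at an interior point]{Double Exponential Gradient Growth at an Interior Hyperbolic Point for the 2d Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth, double-odd solutions of the two-dimensional Euler equation with bounded velocity in a smooth channel domain. The origin is a hyperbolic stagnation point in the interior of the fluid. For all data satisfying a sign condition and a feeding condition, we prove that the compression rate at the origin grows exponentially, and that the vorticity gradient grows double exponentially in every neighborhood of the origin, at all large times. If the incoming vorticity equals its maximal value, the solution converges to the Bahouri--Chemin cross at a double exponential rate. The proof uses a wall upstream of the origin. The corresponding problem on the torus remains open.
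\end{abstract}

\maketitle

\section{Introduction}

How fast can the vorticity gradient of a smooth solution of the two-dimensional Euler equation
\begin{align}\label{euler}
\om_t+u\cdot\nabla\om=0,\qquad u=\nabla^\perp\psi,\qquad -\Delta\psi=\om
\end{align}
grow, and where in the fluid can this happen? Here $\nabla^\perp=(-\pa_2,\pa_1)$. The classical theory \cite{Wolibner,Yudovich} allows at most double exponential growth,
\begin{align}\label{upper}
\|\nabla u(t)\|_{L^\infty}\le Ce^{Ct},\qquad \|\nabla\om(t)\|_{L^\infty}\le\exp(Ce^{Ct}).
\end{align}
Kiselev and \v Sver\'ak \cite{KS} proved that this type of growth occurs in the disc. Their result was extended to symmetric domains by Xu \cite{Xu}, to the half-plane by Zlato\v s \cite{Z2}, and to the hemisphere by Cao, Fan and Qin \cite{CFQ}. In all these works the large gradients are found at points that converge to the boundary. The question of double exponential growth in the bulk of the fluid is raised in \cite{KS,Kiselev}, and growth at an interior point is the subject of \cite{HR,KT}.

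Much less is known away from boundaries. For smooth solutions on the torus, the best infinite-time lower bound for the gradient is superlinear; see Denisov \cite{D1} and Jeong, Yao and Zhou \cite{JYZ}. Zlato\v s \cite{Z1} obtained exponential growth of the gradient for $C^{1,\alpha}$ vorticity and of the Hessian for smooth vorticity. Denisov \cite{D2} obtained double exponential growth on long finite intervals, with data depending on the interval. Recently, Chen and Zhang \cite{CZ} constructed a smooth solution in the plane with double exponential growth for all large times. It consists of infinitely many components placed farther and farther away, each responsible for one time interval. Its initial velocity and velocity gradient are unbounded.

The natural candidate for growth at a fixed interior point is a \emph{double-odd} solution,
\[
\om(-x_1,x_2)=\om(x_1,-x_2)=-\om(x_1,x_2).
\]
Then the origin is a stagnation point and $u_1=-x_1Q_1$ for a smooth function $Q_1$. Hoang and Radosz \cite{HR} studied this situation on the torus. They showed that in a hyperbolic flow the gradient in a small box at the origin grows at most exponentially, provided the gradient in an adjacent feeding zone obeys a time-independent bound. They also described what a double exponential example would call for: a strong compression of the incoming vorticity towards the axis, and a lower bound for $Q_1$ of the order $|\log|x||$ that lasts for infinite time. No mechanism for either was known.

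In this paper we construct smooth solutions with bounded velocity in which both occur at an interior point. To our knowledge, these are the first smooth solutions for which the two growth rates in \eqref{upper} are shown to be attained, up to the values of the constants, in a fixed compact subset of the interior.

We do not solve the problem on the torus or in the plane. Our domain has a boundary, which is used upstream of the origin. It is also unbounded, and the flow through it has infinite energy. Section \ref{sec:heur} explains the role of these two features.

The self-accelerating approach of the fluid to a stagnation point on a wall is the mechanism of \cite{KS}, and Lemma \ref{lem:expansion} is their key lemma in different coordinates. The rate $2/\pi$ at the wall is the one in \cite{Z2}. Area bookkeeping near a saddle goes back to \cite{D1}, and the washing out of vorticity by a through-flow was studied by Morgulis and Yudovich \cite{MY}. The new step is an estimate that carries double exponential smallness of an area through successive stagnation points, without using any regularity of the vorticity.

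\subsection{Setup and feeding condition.}
We work in the domain
\[
\Om=\{x\in\R^2:\ |x_1|<1,\ \cos(2\pi x_1)\cosh(2\pi x_2)>-2\}.
\]
This is a vertical strip from which four smooth semi-infinite fingers, centered on the lines $x_1=\pm\frac12$, have been removed. It is simply connected and symmetric in both axes. It contains the strip $|x_1|\le\frac14$, and it has six ends, each asymptotic to a straight channel. We write $\Om_+=\Om\cap(0,\infty)^2$.

Fix $U>0$. The stream function in \eqref{euler} is the bounded solution with
\begin{align}\label{bc}
\psi=0\ \text{ on }\{x_1=\pm1\},\qquad \psi=\tfrac{\pi}{4}U\sgn(x_1x_2)\ \text{ on the curved walls}.
\end{align}
Thus all walls are impermeable, and the flux through each end is constant in time. Fluid enters through the four outer ends and leaves through the two central ones. Since $\Om$ is simply connected, $u$ solves the unforced Euler equation in velocity form.

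By a \emph{smooth solution} we mean a global double-odd solution such that $u$ is bounded and all spatial derivatives of $\om$ and $u$ are bounded on bounded time intervals. Such a solution exists for all the data below and satisfies \eqref{upper}; see Proposition \ref{prop:exist}.

\begin{definition}
Let $0<\theta\le1$. A double-odd function $\om_0\in C^\infty(\overline\Om)$ with bounded derivatives of all orders is \emph{fed at level $\theta$} if $0\le\om_0\le1$ in $\Om_+$ and, for some $R$,
\[
\om_0(x)\ge\theta\qquad(x\in\Om_+,\ x_1>\half,\ x_2\ge R).
\]
\end{definition}

For example, let $\chi$ be smooth and odd, with $0\le\chi\le1$ on $[0,\infty)$ and $\chi=1$ on $[\frac12,\infty)$. Then $\om_0=\chi(x_1)\chi(x_2)$ is fed at level $1$.

\subsection{Main result.}
Let $\Lambda(t)=Q_1(0,t)=-\pa_1u_1(0,t)$ be the compression rate at the origin.

\begin{thm}\label{main}
There is an absolute constant $U_0$ with the following property. Let $U\ge U_0$, let $\om$ be a smooth solution whose datum is fed at level $\theta$, and put $\lambda=2\theta/\pi$.
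\begin{enumerate}
\item[(i)] Let $0<\nu<\lambda/3$. For all sufficiently large $t$,
\[
\Lambda(t)\ge e^{\nu t},\qquad \sup_{|x|\le\exp(-e^{\nu t})}|\nabla\om(x,t)|\ge\exp(e^{\nu t}),
\]
and, with $C$ independent of $t$,
\[
Q_1(x_1,0,t)\ge\lambda|\log x_1|-C\qquad\big(\exp(-e^{\nu t})\le x_1\le\half\big).
\]
\item[(ii)] Let $B\subset\Om$ be a disc centered on one of the axes, let $1<q\le\infty$ and $0<\nu<\lambda/4$. For all sufficiently large $t$,
\[
\|\nabla\om(t)\|_{L^q(B)}\ge\exp(e^{\nu t}).
\]
If $B$ is centered on the $x_1$-axis, in particular at the origin, this holds for every $0<\nu<\lambda/2$.
\item[(iii)] Let $K\subset\overline\Om$ be compact and $0<\nu<\lambda/4$. For all sufficiently large $t$,
\[
\int_{K\cap\Om_+}(\theta-\om(x,t))_+\,dx\le\exp(-e^{\nu t}).
\]
In particular, if $\theta=1$, then $\om(t)$ converges in $L^1_{\rm loc}(\overline\Om)$, at a double exponential rate, to the stationary cross $\sgn(x_1)\sgn(x_2)$.
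\end{enumerate}
\end{thm}

The cross is the analogue in $\Om$ of the singular solution of Bahouri and Chemin \cite{BC}. By symmetry, the differential of the flow map at the origin is diagonal, with entries $\exp(\mp\int_0^t\Lambda)$. So the theorem says more than that large gradients are carried into the interior: the interior stagnation point itself stretches the fluid at a double exponential rate. The case $q=2$ of (ii) gives double exponential growth of the local $H^1$ norm of the vorticity.

\section{Gradient growth in the hyperbolic scenario}\label{sec:heur}

\subsection{Heuristic considerations.}
This discussion is not used in the proofs. In $\Om_+$ the fluid comes down along the wall $x_1=1$, turns at $(1,0)$, runs along the $x_1$-axis, turns at the origin and leaves along the $x_2$-axis.

A smooth double-odd vorticity vanishes on the axes. They are therefore lined by a layer of weak vorticity, which we call the \emph{gap}. The gap cuts off the logarithmic divergence of $Q_1$. But the vorticity need not vanish on a wall. The feeding condition says that no new gap fluid enters, and the through-flow washes out the gap fluid that is present.

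The washing out is slowed down only by the two stagnation points, and it accelerates itself. Suppose the gap fluid near a stagnation point has area $e^{-L}$. Then the logarithm is cut off only at that scale, and a particle at distance $d\gg e^{-L}$, in suitable coordinates, has speed at least about $\lambda d\log(1/d)$. Moving from distance $1$ to distance $e^{-L}$, or back, takes time at most about $\lambda^{-1}\log L$. Two such half-passages bring the fluid onto the $x_1$-axis, three bring it to the origin, and four take it past the origin. This gives the rates $\lambda/2$, $\lambda/3$ and $\lambda/4$.

The difficulty is that we know nothing about the shape of the gap. Its boundary may fold and produce singular strains of its own, and the log-Lipschitz estimate loses too much over times of order $\log L$. We therefore track only the area of the gap fluid upstream of each cross-section, and only the longitudinal component of the velocity.

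On the torus there is no wall along which gap-free fluid can arrive. In a closed domain the gap fluid comes back. These are the two reasons for our choice of $\Om$.

\section{Notation}

\subsection{Coordinates along the flow.}
Write $z=x_1+ix_2$ and define $\zeta=\xi+i\eta$ by
\[
\sinh\zeta=\cos(\pi\bar z),\qquad|\eta|<\pi/2 .
\]
We have
\begin{align*}
\operatorname{Re}\cos^2(\pi\bar z)&=\half\big(1+\cos(2\pi x_1)\cosh(2\pi x_2)\big),\\
\operatorname{Re}\sinh^2\zeta&=\sinh^2\xi\cos2\eta-\sin^2\eta .
\end{align*}
Hence $\zeta$ is smooth on $\overline\Om$, and the inequality $\cos(2\pi x_1)\cosh(2\pi x_2)>-2$ amounts to $|\eta|<\pi/4$. The map $z\mapsto\cos(\pi\bar z)$ takes $(0,1)\times(0,\infty)$ anticonformally onto the upper half-plane. So $\zeta$ takes $\Om_+$ anticonformally onto the strip
\[
S=\{0<\eta<\pi/4\}.
\]
In order of increasing $\xi$, the edge $\eta=0$ consists of the wall $\{1\}\times(0,\infty)$, the segment $[0,1]\times\{0\}$ and the half-axis $\{0\}\times(0,\infty)$. The point $(1,0)$ and the origin correspond to
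\[
p_1=-\arsinh1,\qquad p_2=\arsinh1 .
\]
Note that $p_2-p_1>1$. From now on $p$ stands for either of these points, and we identify functions on $\Om_+$ with functions on $S$.

The area element is $dx=\rho\,d\xi\,d\eta$, where
\[
\rho(\zeta)=\frac{|\cosh\zeta|^2}{\pi^2|1-\sinh^2\zeta|}.
\]
In $\overline S$ the numerator does not vanish, and the denominator vanishes only at $p_1,p_2$, to first order. Moreover $\rho\to\pi^{-2}$ as $|\xi|\to\infty$. With $\gamma=(\sqrt2\pi^2)^{-1}$ it follows that
\begin{align}\label{rho}
\begin{split}
&\rho\asymp1+|\zeta-p_1|^{-1}+|\zeta-p_2|^{-1}\quad\text{in }S,\\
&\rho=\gamma|\zeta-p|^{-1}+O(1)\quad\text{for }|\zeta-p|\le\half .
\end{split}
\end{align}
In particular, the physical area of a slab around $p$ satisfies
\begin{align}\label{slab}
\big|\{x\in\Om_+:|\xi-p|\le d\}\big|\le Cd\log(1/d)\qquad(0<d\le\half).
\end{align}

\subsection{Euler velocity field.}
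The flow preserves area and leaves $\Om_+$ invariant. Thus $0\le\om\le1$ in $\Om_+$ for all times. The Jacobian of $x\mapsto(\xi,\eta)$ is $-1/\rho$, so particle trajectories satisfy
\begin{align}\label{motion}
\dot\xi=\rho^{-1}\pa_\eta\psi,\qquad\dot\eta=-\rho^{-1}\pa_\xi\psi .
\end{align}
By \eqref{bc} and the symmetry, $\psi-U\eta$ is bounded and vanishes on $\pa S$. It solves $-\Delta_\zeta(\psi-U\eta)=\rho\om$. A bounded harmonic function on $S$ with zero boundary values vanishes, and therefore
\begin{align}\label{green}
\begin{split}
\psi(\zeta)&=U\eta+\int_SG(\zeta,\zeta')\rho(\zeta')\om(\zeta')\,d\xi'd\eta',\\
G(\zeta,\zeta')&=\frac1{2\pi}\log\left|\frac{\sinh2(\zeta-\bar\zeta')}{\sinh2(\zeta-\zeta')}\right| .
\end{split}
\end{align}

\subsection{Convention for estimates.}
In Section \ref{sec:pot} all constants are absolute. Afterwards they may depend on $U,\theta,\om_0$ and on fixed auxiliary parameters such as $\eps,\nu$. They never depend on time or on the large parameter $L$.

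\section{Potential theory}\label{sec:pot}

For $0<r\le\frac12$ define
\begin{align}\label{defJ}
J_p(r,t)=\frac1\pi\int_{S\cap\{r<|\zeta'-p|<1/2\}}\frac{\eta'}{|\zeta'-p|^3}\,\om(\zeta',t)\,d\xi'd\eta' .
\end{align}
Polar coordinates and $0\le\om\le1$ give
\begin{align}\label{Jbasic}
0\le-r\,\pa_rJ_p\le\frac2\pi,\qquad0\le J_p(r,t)\le\frac2\pi\log\frac1{2r}.
\end{align}

\subsection{Expansion at the stagnation points.}

\begin{lem}\label{lem:expansion}
Let $W=\pa_\eta\psi+i\pa_\xi\psi$. If $0<r=|\zeta-p|\le\frac12$, then
\[
|W(\zeta,t)-U-\gamma J_p(r,t)|\le C_0 .
\]
If $|\zeta-p_j|\ge\frac12$ for $j=1,2$, then $|W(\zeta,t)-U|\le C_0$.
\end{lem}

\begin{proof}
By \eqref{green}, $W-U=\int_S\mathcal K\rho\om\,d\xi'd\eta'$, where
\[
\mathcal K(\zeta,\zeta')=\frac i\pi\big[\coth2(\zeta-\bar\zeta')-\coth2(\zeta-\zeta')\big].
\]
The reflections of $\zeta'$ in the two edges of $S$ are at least as far from $\zeta$ as $\zeta'$ is. For large $|\xi-\xi'|$ the two terms have the same limit. Hence
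\begin{align}\label{Kbound}
|\mathcal K(\zeta,\zeta')|\le\frac{Ce^{-|\xi-\xi'|}}{|\zeta-\zeta'|}.
\end{align}
If $\zeta$ is at distance at least $\frac14$ from $p_1$ and $p_2$, then \eqref{rho} and \eqref{Kbound} give $|W-U|\le C$. Since $J_p(r,t)\le C$ for $r\ge\frac14$, it remains to treat the case $r<\frac14$.

Translate so that $p=0$. The region $|\zeta'|\ge\frac12$ contributes $O(1)$, again by \eqref{rho} and \eqref{Kbound}. The region $|\zeta'|\le2r$ contributes at most
\[
C\int_{|\zeta'|\le2r}\frac{d\xi'd\eta'}{|\zeta-\zeta'||\zeta'|}\le C,
\]
by scaling. For $2r<|\zeta'|<\frac12$ we have
\[
\mathcal K=\frac i{2\pi}\Big[\frac1{\zeta-\bar\zeta'}-\frac1{\zeta-\zeta'}\Big]+O(1)
=\frac{\eta'}{\pi|\zeta'|^2}+O\Big(1+\frac r{|\zeta'|^2}\Big).
\]
Together with \eqref{rho} this gives
\[
\mathcal K\rho=\frac{\gamma\eta'}{\pi|\zeta'|^3}+O\Big(\frac1{|\zeta'|}+\frac r{|\zeta'|^3}\Big).
\]
The error has a bounded integral over this region. The main term gives $\gamma J_p(2r,t)$, which is $\gamma J_p(r,t)+O(1)$ by \eqref{Jbasic}.
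\end{proof}

\subsection{A one-dimensional inequality.}
The next lemma fixes $U_0$. Its lower bounds do not involve $\eta$, so we will not need to control the transversal motion.

\begin{lem}\label{lem:speed}
There is $U_0$ such that, for $U\ge U_0$, every particle trajectory in $\overline{\Om_+}$ satisfies $\dot\xi\ge0$ and
\begin{align}
\dot\xi&\ge d\,(1+J_p(d,t))&&\text{if }\ 0<d=|\xi-p|\le\half,\label{speed}\\
\dot\xi&\ge1&&\text{if }\ |\xi-p_j|\ge\half\ \text{ for }j=1,2.\notag
\end{align}
\end{lem}

\begin{proof}
Outside the two half-discs $|\zeta-p_j|\le\frac12$ the function $\rho$ is bounded. There \eqref{motion} and Lemma \ref{lem:expansion} give $\dot\xi\ge1$ if $U$ is large.

Now let $0<r=|\zeta-p|\le\frac12$ and write $J=J_p(r,t)$. We have $\rho\le\gamma/r+C_1$ and $rJ\le1$. So, for large $U$,
\[
\dot\xi\ge\frac{r(U-C_0+\gamma J)}{\gamma+C_1r}
=r\Big[J+\frac{U-C_0-C_1rJ}{\gamma+C_1r}\Big]\ge r(1+J).
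\]
By \eqref{Jbasic}, the function $r\mapsto r(1+J_p(r,t))$ has derivative at least $1-2/\pi>0$, and it equals $\frac12$ at $r=\frac12$. Since $d\le r$, this proves \eqref{speed} inside the half-disc. A point with $|\xi-p|\le\frac12$ outside this half-disc also lies outside the other one. At such a point $\dot\xi\ge1\ge d(1+J_p(d,t))$.
\end{proof}

\section{Main argument}

From now on $U\ge U_0$, and $\om$ is as in Theorem \ref{main}.

\subsection{The main technical result.}
The function $\mu=(\theta-\om)_+$ is transported by the flow, and $0\le\mu\le1$ in $\Om_+$. We measure the gap upstream of the cross-section $\xi=s$ by
\[
m(s,t)=\int_{\Om_+\cap\{\xi<s\}}\mu(x,t)\,dx .
\]
As $\xi\to-\infty$ we have $\cos(\pi x_1)\cosh(\pi x_2)\to-\infty$, so that $x_1>\frac12$ and $x_2\to\infty$. The feeding condition therefore gives
\begin{align}\label{start}
m(s_0,0)=0\qquad\text{for some }s_0<p_1-\half .
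\end{align}

\begin{thm}\label{technical}
Let $k=2$ if $s<p_2$, $k=3$ if $s=p_2$, and $k=4$ if $s>p_2$. Then for every $0<\nu<\lambda/k$ and all sufficiently large $t$,
\begin{align}\label{decay}
m(s,t)\le\exp(-e^{\nu t}).
\end{align}
If $\theta=1$ and $p_1<s<p_2$, the rate is exact:
\begin{align}\label{exact}
\lim_{t\to\infty}\frac1t\log\log\frac1{m(s,t)}=\frac1\pi .
\end{align}
\end{thm}

\subsection{Estimates along particle trajectories.}

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item[(a)] Let $t_1\le t_2$. If every trajectory in $\Om_+$ with $\xi(t_1)\ge s$ satisfies $\xi(t_2)\ge s'$, then $m(s',t_2)\le m(s,t_1)$.
\item[(b)] The function $m$ is finite, nondecreasing in $s$ and nonincreasing in $t$.
\item[(c)] For $0<d\le\frac12$ we have $m(p+d,t)-m(p-d,t)\le Cd\log(1/d)$.
\item[(d)] If $[s,s']$ contains neither $p_1$ nor $p_2$, then $m(s',t+C)\le m(s,t)$ for all $t$, with $C$ depending only on $s,s'$.
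\end{enumerate}
\end{lem}

\begin{proof}
In (a), every particle in $\{\xi<s'\}$ at time $t_2$ was in $\{\xi<s\}$ at time $t_1$. The claim follows because the flow preserves area and transports $\mu$. Part (b) follows from (a), $\dot\xi\ge0$ and \eqref{start}. Part (c) follows from \eqref{slab}. For (d), Lemma \ref{lem:speed} bounds $\dot\xi$ below by a positive constant on $[s,s']$, and we apply (a).
\end{proof}

The following lemma is the central estimate. If little gap fluid is left upstream of a stagnation point, then shortly afterwards the logarithm in $J_p$ is present with its full coefficient, down to nearly the scale given by that area. Nothing is assumed about the fluid downstream.

\begin{lem}\label{lem:log}
For every $\eps\in(0,1)$ there is $C_\eps$ such that, for $t\ge\eps$ and $0<d\le\frac12$,
\begin{align}\label{log}
J_p(d,t)\ge\lambda\min\Big\{\log\frac1d,\ (1-\eps)\log\frac1{m(p,t-\eps)}\Big\}-C_\eps .
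\end{align}
\end{lem}

\begin{proof}
We use $\om\ge0$ and $\om\ge\theta-\mu$ in \eqref{defJ}. By \eqref{rho}, on the half-disc $|\zeta'-p|\le\frac12$ we have
\begin{align}\label{weight}
\frac{\eta'}{|\zeta'-p|^3}\,d\xi'd\eta'\le\frac{C\,dx}{|\zeta'-p|}.
\end{align}

\emph{Step 1: the upstream half.} Keeping only the part $\xi'<p$ of the integral, we get
\[
J_p(d,t)\ge\frac\lambda2\log\frac1{2d}-\frac{Cm(p,t)}d .
\]
In particular,
\begin{align}\label{halflog}
J_p(d,t)\ge\frac\lambda2\log\frac1d-C\qquad\text{if }m(p,t)\le d\le\half .
\end{align}

\emph{Step 2: clearing the downstream half.} Put $a=m(p,t-\eps)$ and $\delta=\lambda\eps/4$. Choose $r_\eps\in(0,\frac12)$ so small that
\[
\eps\Big(\frac\lambda2\log\frac1r-C\Big)\ge\delta\log\frac1r\qquad(0<r\le r_\eps),
\]
with $C$ from \eqref{halflog}. Let $0<r\le r_\eps$ satisfy $r^{1+\delta}\ge a$. We claim that every trajectory with $\xi(t-\eps)\ge p+r^{1+\delta}$ has $\xi(t)\ge p+r$.

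If not, then $d=\xi-p$ stays in $[r^{1+\delta},r)$ during $[t-\eps,t]$. On this time interval $m(p,\cdot)\le a\le d$. By \eqref{speed} and \eqref{halflog}, $\log d$ increases by at least $\delta\log(1/r)$. Then $d(t)\ge r$, a contradiction.

Lemma \ref{lem:transport}(a),(c) now give
\[
m(p+r,t)\le m(p+r^{1+\delta},t-\eps)\le a+Cr^{1+\delta}\log(1/r)\le C_\eps r^{1+\delta/2}.
\]
Consequently,
\begin{align}\label{sparse}
\int_{\{|\zeta'-p|<r\}}\mu(x,t)\,dx\le C_\eps r^{1+\delta/2}\qquad\text{if }a^{1/(1+\delta)}\le r\le\half .
\end{align}
For $r>r_\eps$ this holds simply because the half-disc has bounded area.

\emph{Step 3: the full integral.} Let $a^{1/(1+\delta)}\le d\le\frac12$. Decompose the domain of integration in \eqref{defJ} into dyadic half-annuli. By \eqref{weight} and \eqref{sparse},
\[
J_p(d,t)\ge\lambda\log\frac1{2d}-C_\eps\sum_{n\ge1}2^{-n\delta/2}\ge\lambda\log\frac1d-C_\eps .
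\]
Since $J_p$ is nonincreasing in $d$ and $1/(1+\delta)\ge1-\eps$, this proves \eqref{log} whenever $a^{1/(1+\delta)}\le\frac12$. Otherwise the minimum in \eqref{log} is at most $\log2$, and \eqref{log} follows from $J_p\ge0$.
\end{proof}

We can now estimate the duration of a half-passage.

\begin{lem}\label{lem:passage}
Let $0<\nu<\lambda$. There are $C$ and $L_0$ such that the following holds for all $L\ge L_0$, $t_1\ge0$ and $t\ge t_1+\nu^{-1}\log L+C$.
\begin{enumerate}
\item[(a)] If $m(p-\frac12,t_1)\le e^{-L}$, then $m(p,t)\le e^{-L/2}$.
\item[(b)] If $m(p,t_1)\le e^{-L}$, then $m(p+\frac12,t)\le e^{-L/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$ with $\lambda(1-\eps)^2e^{-\eps}\ge\nu$.

(a) Let $d(t)$ solve
\[
\dot d=-d\,(1+J_p(d,t)),\qquad d(t_1)=\half .
\]
The right side is continuous in $t$ and locally Lipschitz in $d>0$. The function $D=\log(1/d)$ satisfies $1\le\dot D\le1+D$ by \eqref{Jbasic}. So it is defined for all $t\ge t_1$, and
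\begin{align}\label{lag}
1+D(t-\eps)\ge e^{-\eps}(1+D(t))\qquad(t\ge t_1+\eps).
\end{align}
By \eqref{speed} and ODE comparison, every trajectory with $\xi(t_1)\ge p-\frac12$ satisfies $\xi(t)\ge p-d(t)$. Lemma \ref{lem:transport}(a),(c) give
\begin{align}\label{mD}
m(p,t)\le e^{-L}+CD(t)e^{-D(t)} .
\end{align}
As long as $D(t)\le L$, the right side is at most $C_\eps e^{-(1-\eps)D(t)}$. We insert this bound, at time $t-\eps$, into Lemma \ref{lem:log} and use \eqref{lag}. For $t\ge t_1+\eps$ with $D(t)\le L$ we obtain
\[
\dot D(t)\ge\lambda(1-\eps)^2D(t-\eps)-C\ge\nu D(t)-C_2 .
\]
Since $\dot D\ge1$, after a bounded time we have $D\ge1+C_2/\nu$. From then on $D-C_2/\nu$ grows at least at the exponential rate $\nu$, until $D=L$. This value is therefore reached by time $t_1+\nu^{-1}\log L+C$. At that moment \eqref{mD} gives $m(p,\cdot)\le(1+CL)e^{-L}\le e^{-L/2}$ for $L\ge L_0$. The bound persists by Lemma \ref{lem:transport}(b).

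(b) For $t\ge t_1+\eps$ and $e^{-L}\le d\le\frac12$, Lemma \ref{lem:log} gives
\[
J_p(d,t)\ge\nu\log(1/d)-C .
\]
Consider a trajectory with $\xi(t_1+\eps)\ge p+e^{-L}$. As long as $\xi\le p+\frac12$, the function $D=-\log(\xi-p)$ satisfies $D\le L$ and, by \eqref{speed},
\[
\dot D\le-\max\{1,\ \nu D-C\}.
\]
So the trajectory has $\xi(t)\ge p+\frac12$ for $t\ge t_1+\nu^{-1}\log L+C$. For such $t$, Lemma \ref{lem:transport} yields
\[
m(p+\half,t)\le m(p+e^{-L},t_1+\eps)\le(1+CL)e^{-L}\le e^{-L/2}. \qedhere
\]
\end{proof}

\subsection{Proof of the main technical theorem.}

\begin{proof}[Proof of \eqref{decay}]
Choose $\nu'$ with $k\nu<\nu'<\lambda$, and let $L$ be large. By \eqref{start} and Lemma \ref{lem:transport}(d), $m(p_1-\frac12,t)=0$ after a bounded time.

Apply Lemma \ref{lem:passage}(a) and then (b) at $p_1$, with $\nu'$ in place of $\nu$. Lemma \ref{lem:transport}(d) carries the resulting bound, in bounded time, to any fixed $s<p_2$, and in particular to $p_2-\frac12$. Next apply Lemma \ref{lem:passage}(a) at $p_2$, which gives a bound at $s=p_2$. Finally apply Lemma \ref{lem:passage}(b) at $p_2$, and Lemma \ref{lem:transport}(d) once more, to reach any fixed $s>p_2$.

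Each use of Lemma \ref{lem:passage} halves the exponent and takes time at most $(\log L)/\nu'+C$. Reaching $s$ requires $k\le4$ such uses. Hence
\[
m(s,t)\le e^{-L/16}\qquad\text{for }t\ge\frac k{\nu'}\log L+C .
\]
For large $t$ take $L=\exp(\nu'(t-C)/k)$. Since $\nu'/k>\nu$, we get \eqref{decay}.
\end{proof}

\begin{proof}[Proof of \eqref{exact}]
Let $\theta=1$, so that $\lambda=2/\pi$. In view of \eqref{decay}, we only need a lower bound for $m$. Along a trajectory write $r=|\zeta-p_1|$ and $D=\log(1/r)$. By \eqref{rho}, $1/\rho=r/\gamma+O(r^2)$ for $r\le\frac12$. So \eqref{motion} and Lemma \ref{lem:expansion} give
\begin{align}\label{twosided}
|\dot D|\le J_{p_1}(r,t)+C\le\lambda D+C\qquad(r\le\half).
\end{align}
The datum is Lipschitz and vanishes at $(1,0)$, and $|x-(1,0)|\le C\sqrt r$. Thus $\om_0\le C\sqrt r$. Following a trajectory backwards with \eqref{twosided}, we obtain
\[
\om(\zeta,t)\le C\exp\big(-\half e^{-\lambda t}\log(1/r)\big)\qquad(r\le\half).
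\]
(If the backward trajectory leaves the half-disc, then $e^{-\lambda t}\log(1/r)\le C$ and the bound is trivial.) Integration in \eqref{defJ} gives $J_{p_1}(r,t)\le Ce^{\lambda t}$ for all $r$.

Let $L$ be large and consider the particles with $D(0)\ge L$. They occupy an area at least $ce^{-L}$, and $\mu\ge\frac12$ on them. By the first inequality in \eqref{twosided}, they satisfy $D(t)\ge L-Ce^{\lambda t}\ge L/2$ up to time $\lambda^{-1}\log L-C$. By the second, they keep $r<\min\{\frac12,s-p_1\}$ for a further time $\lambda^{-1}\log L-C$. Therefore
\[
m(s,t)\ge ce^{-L}\qquad\text{for }t\le2\lambda^{-1}\log L-C .
\]
This means $\log\log(1/m(s,t))\le\lambda t/2+C$ for large $t$, and \eqref{exact} follows.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) follows from Theorem \ref{technical}, because $\xi$ is bounded on $K$.

(i) Near the origin,
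\begin{align}\label{local}
\zeta-p_2=-c_0\bar z^{\,2}\,(1+O(|z|^2)),\qquad c_0=\frac{\pi^2}{2\sqrt2}.
\end{align}
On the positive $x_1$-axis put $d(x_1)=p_2-\xi(x_1,0)$. This is an even analytic function near $0$, with $d=c_0x_1^2+O(x_1^4)$. For a particle on the axis, $\dot\xi=x_1Q_1\,d'(x_1)$. So for small $x_1>0$, \eqref{speed} and \eqref{Jbasic} give
\[
Q_1(x_1,0,t)\ge\frac{d}{x_1d'}\big(1+J_{p_2}(d,t)\big)\ge\half J_{p_2}(d,t)-C .
\]
Choose $\nu'$ and $\nu''$ with $\nu<\nu'<\nu''<\lambda/3$. Theorem \ref{technical} gives $m(p_2,t)\le\exp(-e^{\nu''t})$ for large $t$. By Lemma \ref{lem:log} with $\eps=\frac12$,
\begin{align}\label{Qlower}
Q_1(x_1,0,t)\ge\lambda\min\{\log(1/x_1),\,e^{\nu't}\}-C
\end{align}
for small $x_1$ and large $t$. Since $\dot\xi\ge0$, we have $Q_1\ge0$ on the axis. So \eqref{Qlower} holds for all $0<x_1\le\frac12$ after enlarging $C$. This proves the bound for $Q_1$. Letting $x_1\to0$ gives $\Lambda(t)\ge\lambda e^{\nu't}-C\ge e^{\nu t}$ for large $t$.

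Next let $r=\frac\theta2\exp(-e^{\nu t})$. By \eqref{local}, for large $t$ the sector $\{0<x_2<x_1/2,\ |x|<r\}$ lies in $\{\xi<p_2\}$. Its area is a fixed multiple of $r^2$, which is much larger than $m(p_2,t)$. So the sector contains a point at which $\om\ge\theta/2$. As $\om(0,t)=0$, the mean value theorem gives a point with $|x|\le r$ and
\[
|\nabla\om(x,t)|\ge\frac\theta{2r}=\exp(e^{\nu t}).
\]

(ii) Suppose that $B$ is centered on the $x_1$-axis. By symmetry we may assume that $B\cap\Om_+$ contains a rectangle $I\times(0,h)$, where $I\subset(0,1)$ is a compact interval of positive length. If $h$ is small, then $\xi<s$ on this rectangle for some $s<p_2$. Write $m=m(s,t)$. This number is positive, because $\mu=\theta$ on the axis.

For $x_1$ in a subset of $I$ of measure at least $|I|/2$ we have $\int_0^h\mu\,dx_2\le2m/|I|$. Put $\ell=8m/(\theta|I|)$, which is less than $h$ for large $t$. For each such $x_1$ there is $x_2\in(0,\ell)$ with $\om(x_1,x_2,t)\ge\theta/2$. Since $\om(x_1,0,t)=0$, it follows that
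\[
\int_0^\ell|\pa_2\om(x_1,x_2,t)|\,dx_2\ge\theta/2 .
\]
H\"older's inequality and integration in $x_1$ give
\begin{align}\label{Lq}
\|\pa_2\om(t)\|_{L^q(B)}\ge c\,m(s,t)^{-(1-1/q)} .
\end{align}
Now apply Theorem \ref{technical} with an exponent between $\nu$ and $\lambda/2$.

If $B$ is centered on the $x_2$-axis, the same argument applies with the variables interchanged. The rectangle then lies in $\{\xi<s\}$ for some finite $s$, and Theorem \ref{technical} allows every exponent below $\lambda/4$.
\end{proof}

\begin{remark}
By \eqref{Lq}, the derivative $\pa_2\om$ grows double exponentially in every box adjacent to the $x_1$-axis. So the controlled feeding condition of \cite{HR} fails for our solutions at a double exponential rate. The estimate \eqref{Qlower} is the logarithmic lower bound discussed in \cite[Section 2]{HR}. It holds down to a scale that shrinks double exponentially. For a smooth solution it cannot hold down to $x_1=0$.
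\end{remark}

\section{Appendix}

The existence theory is the classical one (compare \cite{MP}). We give the argument because $\Om$ is unbounded.

\begin{prop}\label{prop:exist}
Let $U>0$. Let $\om_0\in C^\infty(\overline\Om)$ be double-odd, with $|\om_0|\le1$ and with bounded derivatives of all orders. Then \eqref{euler}, \eqref{bc} has a smooth solution with datum $\om_0$. Every such solution satisfies \eqref{upper}.
\end{prop}

\begin{proof}
For $|\om|\le1$, exhaustion with the barrier $\frac12(1-x_1^2)$ gives a bounded solution $\psi$ of $-\Delta\psi=\om$ and \eqref{bc}, with $|\psi|\le U+1$. It is unique by the Phragm\'en--Lindel\"of principle, since $\Om$ lies in a strip. Hence it is double-odd if $\om$ is.

The boundary of $\Om$ is uniformly smooth, its components are uniformly separated, and $\psi$ is constant on each of them. The standard interior and boundary estimates for the Poisson equation (see \cite{GT}, and \cite[Section 2]{KS} for the logarithmic bound) therefore hold with uniform constants:
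\begin{align}
&\|u\|_{L^\infty}\le C,\qquad|u(x)-u(y)|\le C|x-y|\log\frac1{|x-y|}\quad(|x-y|\le\tfrac1{10}),\label{A1}\\
&\|u\|_{C^{n+1,\alpha}}\le C_{n,\alpha}\big(1+\|\om\|_{C^{n,\alpha}}\big),\label{A2}\\
&\|\nabla u\|_{L^\infty}\le C\log\big(2+\|\nabla\om\|_{L^\infty}\big).\label{A3}
\end{align}

Let $\mathcal X$ be the closed convex set of continuous double-odd functions on $\overline\Om\times[0,\infty)$ that are bounded by $1$ in absolute value. We give it the topology of locally uniform convergence. For $\om\in\mathcal X$ the field $u$ is divergence free, tangent to $\pa\Om$, and satisfies \eqref{A1}. Its flow $X_t$ preserves area and commutes with the two reflections. Moreover $X_t^{\pm1}$ are H\"older continuous with exponent $e^{-Ct}$, uniformly over $\mathcal X$.

So the map $\om\mapsto\om_0\circ X_t^{-1}$ takes $\mathcal X$ into a relatively compact subset of $\mathcal X$. It is also continuous. Indeed, convergence in $\mathcal X$ implies locally uniform convergence of the velocities, by \eqref{A1} and the uniqueness of $\psi$. The flows then converge by Osgood's lemma. The Schauder--Tychonoff theorem gives a fixed point.

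On each bounded time interval the fixed point is uniformly H\"older continuous. By \eqref{A2}, $u$ is then bounded in some $C^{1,\alpha}$. Hence so are $\nabla$-Lipschitz quantities of the flow: $X_t^{-1}-\mathrm{id}$ and $\om$ are bounded in $C^{1,\alpha}$. Repeating this argument bounds all derivatives.

Finally, for any smooth solution we have
\[
\|\nabla\om(t)\|_{L^\infty}\le\|\nabla\om_0\|_{L^\infty}\exp\int_0^t\|\nabla u(\tau)\|_{L^\infty}\,d\tau .
\]
Together with \eqref{A3} and Gronwall's inequality, this gives \eqref{upper}.
\end{proof}

\end{document}
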